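\documentclass[12pt,onecolumn,oneside]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\ind}{\mathds{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Law of Large Permanents and\\ Empirical Transport with Integrable Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the permanent and the optimal assignment of a large matrix cut from a stationary ergodic array. The law of large permanents of Bochi, Iommi and Ponce identifies the limit of the normalized permanent when the entries are bounded away from zero and infinity. We prove that the law holds whenever the logarithm of an entry is integrable, and we show that this hypothesis cannot be dropped. The same argument gives an ergodic theorem for optimal and entropic transport, with any integrable cost and any number of marginals. For independent ergodic sources, it identifies the almost sure limit of the empirical transport cost when the cost function is merely measurable. This limit can exceed the true cost. For bounded costs we give necessary and sufficient conditions for the two to agree throughout a dominated model, and for all marginals. We also describe the permutations that dominate the permanent, and the best possible upper confidence bounds for the transport cost.
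\end{abstract}

\section{Introduction}

Suppose $(f_{lm}\,;\,l,m\geq 0)$ is a stationary ergodic array of positive random variables, and write $f=f_{00}$. The {\bf permanental mean} of its $n\times n$ corner is
\[
\Big(\frac{1}{n!}\sum_{\sigma}\prod_{l=0}^{n-1} f_{l\sigma(l)}\Big)^{1/n},
\]
where the sum, over all permutations $\sigma$, is the permanent. Arithmetic, geometric and symmetric means are all special cases. Bochi, Iommi and Ponce \cite{BIP} proved that the permanental mean converges with probability 1 to the {\bf scaling mean}
\[
\sm(f):=\inf_{g_1,g_2}\ \frac{E[f g_1g_2]}{\exp(E\log g_1+E\log g_2)} .
\]
Here $g_1$ and $g_2$ are positive random variables with integrable logarithms, invariant under shifts along the rows and along the columns, respectively.

This {\em law of large permanents} assumes that $f$ is bounded away from zero and infinity. Balogh and Nguyen \cite{BN} later compared the two means for matrices with no dynamical structure, again under bounds on the entries. But the ergodic theorem for geometric means needs only a logarithmic moment, and so does the limit theorem of Hal\'asz and Sz\'ekely \cite{HS} for symmetric means of independent variables. The natural question is whether a logarithmic moment suffices in general. We show that it does.

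A closely related question arises in statistics. If $f=e^{-Z/\eps}$ and $\eps\downarrow0$, the permanent is dominated by the permutation of least total cost $\sum_l Z_{l\sigma(l)}$. When $Z_{lm}=c(X_l,Y_m)$ for two independent samples, the least average cost is the {\bf plug-in estimator} of the optimal transport cost between their distributions. For bounded continuous $c$, its consistency follows from the stability of optimal transport \cite[Ch.~5]{Villani}. Many costs of interest are not of this kind: the Coulomb cost is infinite on the diagonal, and the costs that describe adversarial classification are indicator functions \cite{PJ}. We find the limit of the plug-in estimator for every integrable cost, and we characterize the bounded costs for which it is consistent.

The following three corollaries illustrate the results. In the last two, the data come from independent stationary ergodic sources.

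\vskip 1ex
\begin{cor}\label{c:per}
If $E|\log f|<\infty$, then the permanental mean converges to $\sm(f)$ with probability 1, whether $\sm(f)$ is finite or infinite.
\end{cor}
\vskip 1ex
\begin{cor}\label{c:usc}
Let $c$ be an upper semicontinuous cost with values in $[0,\infty]$ on a product of Polish spaces. The plug-in estimator is strongly consistent whenever $c$ is integrable under the product of the marginals.
\end{cor}
\vskip 1ex
\begin{cor}\label{c:convex}
Let $c(x,y)=\ind\{y-x\notin\Gamma\}$, where $\Gamma\subseteq\mathbb{R}^d$ is a convex Borel set with nonempty interior. The plug-in estimator is strongly consistent for all marginals with densities. If $d=1$, it is strongly consistent for all marginals.
\end{cor}
\vskip 1ex

Corollary~\ref{c:per} is a special case of Theorems~\ref{t:dual} and~\ref{t:main} in Section~\ref{s:results}. The other two are derived in Section~\ref{s:examples}, which also shows how convergence and consistency can fail. Section~\ref{s:further} treats typical permutations and confidence bounds, and Section~\ref{s:proofs} contains the proofs.

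Unbounded entries cause two difficulties. A permutation must use every row, so a vanishing fraction of rows with very small entries cannot simply be discarded. And large entries can make the mean $Ef$ infinite even when $\sm(f)$ is finite, so the scaling factors $g_i$ must be allowed to be unbounded. We therefore describe the limit twice, as an infimum over bounded densities and as a maximum over integrable potentials. Each description gives one inequality, by fixing its variable and applying the ergodic theorem. Harrison and Kontoyiannis \cite{HK} use this way of bounding a discontinuous plug-in functional for the rate-distortion function.

Several parts of the picture are known. On product spaces, entropic duality goes back to Csisz\'ar \cite{Csiszar}. Transport duality with a constraint imposed only almost everywhere appears in the work of Vershik, Zatitskiy and Petrov \cite{VZP}, and both are studied for integrable costs in \cite{EOT}. We prove the version needed here, which allows general $\sigma$-algebras and costs that are unbounded below. For independent and identically distributed (i.i.d.) samples, Hladk\'y, Hu and Piguet \cite{HHP} identify the limiting size of matchings and tilings, which corresponds to indicator costs, and Rigollet and Stromme \cite{RS} obtain rates for entropic transport with bounded costs. For nonnegative costs the subadditive ergodic theorem shows that the optimal assignment has a limit, but it does not identify that limit.

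We do not address rates of convergence, or permanents of arrays with three or more indices.

\section{Main Results}\label{s:results}

Fix $k\geq2$, and let $T_1,\dots,T_k$ be commuting measure-preserving maps of a probability space. We assume that every event invariant under all of them has probability 0 or 1. Write $[n]=\{0,\dots,n-1\}$. A random variable $F$ generates the array
\[
F[j]:=F\circ T_1^{j_1}\circ\cdots\circ T_k^{j_k},\qquad j\in[n]^k .
\]
The average of an array $q$ over $[n]^k$ is denoted by $\av{q}$, and $S_nF$ is the average of the array $F[j]$. Wiener's ergodic theorem \cite[Ch.~6]{Krengel} states that $S_nF\to EF$ with probability 1 (w.p.1) for every integrable $F$.

Let $\F_i$ be the $\sigma$-algebra of events that are invariant, up to null sets, under all the maps other than $T_i$. If $F$ is $\F_i$-measurable, then w.p.1 the entry $F[j]$ depends on $j$ only through $j_i$. Throughout, $Z$ is an integrable random variable, which may be unbounded in both directions.

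\subsection{The Finite Problems and Their Limit}

Let $\Pn$ be the set of nonnegative arrays on $[n]^k$ whose average over each slice $\{j:j_i=l\}$ equals 1. For $\eps\geq0$, define
\[
V_n(\eps):=\min_{q\in\Pn}\av{Zq+\eps\, q\log q},
\]
where $Z$ stands for the array $Z[j]$. This is the entropic transport cost when $\eps>0$ and the ordinary transport cost when $\eps=0$. If $k=2$, Birkhoff's theorem gives $V_n(0)=\min_\sigma\frac1n\sum_l Z[l,\sigma(l)]$. In that case we also define
\[
\Pi_n:=-\frac1n\log\Big(\frac{1}{n!}\per\big(e^{-Z[l,m]}\big)_{l,m\in[n]}\Big).
\]

A {\bf coupling density} is a random variable $p\geq0$ with $E[p\,|\,\F_i]=1$ for every $i$. The candidate limit is
\[
V(\eps):=\inf_p\big\{E[Zp]+\eps E[p\log p]\big\}\in[-\infty,EZ],
\]
where $p$ ranges over the {\em bounded} coupling densities.

Given integrable, $\F_i$-measurable variables $F_i$, we always write
\[
Y:=F_1+\cdots+F_k-Z .
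\]
For $\eps>0$, the tuple $(F_i)$ is {\bf $\eps$-admissible} if $E[e^{Y/\eps}]\leq1$. It is {\bf $0$-admissible} if $Y\leq0$ w.p.1.

\subsection{Convergence}

The first theorem gives the second description of $V(\eps)$.

\vskip 1ex
\begin{thm}\label{t:dual}
Let $\eps\geq0$. If $V(\eps)=-\infty$, there is no $\eps$-admissible tuple. Otherwise
\[
V(\eps)=\max\Big\{\sum_i EF_i\;:\;(F_i)\text{ is $\eps$-admissible}\Big\},
\]
and the maximum is attained. The same holds on any probability space, with any independent $\sigma$-algebras in place of the $\F_i$.
\end{thm}
\vskip 1ex

Our main result is the following ergodic theorem.

\vskip 1ex
\begin{thm}\label{t:main}
Let $Z$ be integrable.
\begin{itemize}
\item[(i)] For each $\eps\geq0$, $V_n(\eps)\to V(\eps)$ w.p.1. Also, $V_n(\eps_n)\to V(0)$ w.p.1 for every sequence $\eps_n\downarrow0$.
\item[(ii)] If $k=2$, then $\Pi_n\to V(1)$ w.p.1.
\end{itemize}
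\end{thm}
\vskip 1ex

To obtain Corollary~\ref{c:per}, take $Z=-\log f$ and $g_i=e^{F_i}$. A tuple with $Ee^Y<\infty$ becomes $1$-admissible when $\log Ee^Y$ is subtracted from $F_1$. So Theorem~\ref{t:dual} says that $V(1)=-\log\sm(f)$, and part (ii) applies.

\subsection{Consistency of the Plug-in Estimator}

Let $A_1,\dots,A_k$ be Polish spaces, and let $c:A_1\times\cdots\times A_k\to[0,\infty]$ be Borel measurable. For a product probability measure $P=P_1\times\cdots\times P_k$, define
\[
C(P):=\inf_\pi\int c\,d\pi,\qquad C^*(P):=\inf_{\pi\ll P}\int c\,d\pi ,
\]
where $\pi$ ranges over the couplings of $P_1,\dots,P_k$. The first quantity is the transport cost, and we call the second the {\bf essential cost}.

Let $X_1,\dots,X_k$ be independent stationary ergodic sources, where $X_i=(X_{i,l}\,;\,l\geq0)$ has marginal distribution $P_i$. Let $\hat P_n$ be the product of the empirical distributions of their first $n$ symbols. The plug-in estimator of $C(P)$ is $C(\hat P_n)$.

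\vskip 1ex
\begin{thm}\label{t:plug}
If $\int c\,dP<\infty$, then $C(\hat P_n)\to C^*(P)$ w.p.1, and
\begin{equation}\label{e:ess}
C^*(P)=\max\Big\{\sum_i\int f_i\,dP_i\;:\;f_i\in L^1(P_i),\ \sum_i f_i(x_i)\leq c(x)\ \ P\text{-a.e.}\Big\}.
\end{equation}
\end{thm}
\vskip 1ex

Thus the estimator is consistent exactly when $C^*(P)=C(P)$. By Theorem~\ref{t:main}(i), a vanishing entropic penalty does not change the limit. It remains to decide for which costs this equality holds.

Let $\mu=\mu_1\times\cdots\times\mu_k$ be a product probability measure. We call $c$ {\bf $\mu$-regular} if the following holds for every Borel box $B=B_1\times\cdots\times B_k$ and every real $\beta$: if $c\geq\beta$ $\mu$-a.e.\ on $B$, then there are $\mu_i$-null sets $N_i$ such that $c\geq\beta$ {\em everywhere} on $\prod_i(B_i\setminus N_i)$.

\vskip 1ex
\begin{thm}\label{t:reg}
If $c$ is $\mu$-regular, then $C^*(P)=C(P)$ for every product measure $P\ll\mu$ with $\int c\,dP<\infty$. If it is not, there are a product measure $P\ll\mu$ and a number $\beta$ such that, w.p.1, $C(P)<\beta\leq C(\hat P_n)$ for all $n$.
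\end{thm}
\vskip 1ex

When all marginals are allowed, the criterion no longer involves a measure. We say that $c$ has a {\bf Cantor diagonal} if there are a real number $\beta$, a nonempty perfect set $S\subseteq[0,1]$ and Borel maps $x_i:S\to A_i$ such that
\begin{align*}
c(x_1(s),\dots,x_k(s))&<\beta &&\text{for all } s\in S,\\
c(x_1(s_1),\dots,x_k(s_k))&\geq\beta &&\text{for all pairwise distinct } s_1,\dots,s_k\in S .
\end{align*}

\vskip 1ex
\begin{thm}\label{t:cantor}
The cost $c$ is $\mu$-regular for every $\mu$ if and only if it has no Cantor diagonal.
\end{thm}
\vskip 1ex

For a bounded cost, therefore, the plug-in estimator is strongly consistent for all $P\ll\mu$ if and only if $c$ is $\mu$-regular. It is strongly consistent for all $P$ if and only if $c$ has no Cantor diagonal.

\section{Examples}\label{s:examples}

\subsection{Independent and Exchangeable Entries}\label{ex:exch}

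If the entries $Z[j]$ are i.i.d., then the $\F_i$ are trivial. Theorem~\ref{t:dual} gives $V(0)=\essinf Z$ and $V(1)=-\log Ee^{-Z}$, so the permanental mean of $f=e^{-Z}$ tends to $Ef$.

More generally, let $Z[l,m]=g(X_{1,l},X_{2,m},U_{lm})$, where $g\geq0$ is integrable and the $U_{lm}$ are i.i.d.\ uniform variables independent of the sources. By the Aldous--Hoover theorem \cite{Kallenberg}, every nonnegative, integrable, separately exchangeable array is a mixture of arrays of this form. As shown in Section~\ref{p:plug}, the optimal assignment converges to the essential cost for
\[
c(x,y):=\essinf_u g(x,y,u).
\]

\subsection{Upper Semicontinuous Costs}

Let $c$ be upper semicontinuous, and suppose $c\geq\beta$ $\mu$-a.e.\ on a box $B$. Remove from each $B_i$ the points outside the support of the restriction of $\mu_i$ to $B_i$. These form a null set. If $c(x)<\beta$ at a remaining point $x$, then $c<\beta$ on an open box around $x$. That box meets $B$ in positive measure, which is a contradiction. Hence $c$ is $\mu$-regular for every $\mu$, and Corollary~\ref{c:usc} follows.

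This includes the Coulomb cost $\sum_{i<i'}|x_i-x_{i'}|^{-1}$, for all marginals with finite pairwise interaction energies.

\subsection{Threshold Costs}

Let $c$ be as in Corollary~\ref{c:convex}, and let each $\mu_i$ be equivalent to Lebesgue measure. Suppose $c\geq\beta$ a.e.\ on $B_1\times B_2$, and keep only the density points of $B_1$ and $B_2$. We may assume that some points remain in each and that $\beta>0$. Then $\beta\leq1$ and $c=1$ a.e.\ on the box.

Suppose $y-x\in\Gamma$ for a remaining pair $(x,y)$, and let $\Gamma$ contain the ball with center $z$ and radius $2r$. For $0<\theta<1$, convexity gives $y'-x'\in\Gamma$ whenever
\[
|x'-x|<\theta r\qquad\text{and}\qquad |y'-y-\theta(z-y+x)|<\theta r .
\]
For small $\theta$ these two balls meet $B_1$ and $B_2$ in positive measure, because $x$ and $y$ are density points. This is a contradiction, so $c$ is $\mu$-regular.

Now let $d=1$, and suppose $(x(s),y(s))$ is a Cantor diagonal. Then $z(s):=y(s)-x(s)$ lies in $\Gamma$, while $y(s)-x(s')\notin\Gamma$ for $s\neq s'$. There is an $r>0$ such that, for each $z\in\Gamma$, the interval $\Gamma$ contains $[z,z+r]$ or $[z-r,z]$. One of these alternatives holds at $z(s)$ for uncountably many $s$. Among those we can find $s\neq s'$ with $0\leq x(s)-x(s')\leq r$. The first alternative gives $y(s)-x(s')\in\Gamma$, and the second gives $y(s')-x(s)\in\Gamma$. Both are impossible, and this completes the proof of Corollary~\ref{c:convex}.

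\subsection{Convergence to the Wrong Limit}

The second statement of Corollary~\ref{c:convex} fails in the plane. If $\Gamma$ is the closed unit disc, the points $x(s)=(s,0)$ and $y(s)=(s,1)$ form a Cantor diagonal. For uniform marginals on these two segments, $C(P)=0$ while $C(\hat P_n)=1$ for all $n$. If $\Gamma$ is the {\em open} disc, then $c$ is upper semicontinuous and the estimator is consistent for all marginals.

\subsection{Convergence Failure Without Integrability}

If $Z[l,m]=\xi_l$, where the $\xi_l$ are i.i.d.\ and symmetric with $E|\xi_0|=\infty$, then $\Pi_n=V_n(\eps)=\frac1n\sum_{l<n}\xi_l$. This has no limit, finite or infinite.

It is also not enough to control the large entries of the permanent. Let $f_{lm}=\ind\{X_{1,l}=X_{2,m}\}$ for two independent sequences of fair bits. The permanent vanishes unless the two strings contain the same number of ones. That happens for infinitely many $n$, and along those $n$ the permanental mean tends to $1/2$. So again there is no limit.

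Finally, let $c(x,y)=|x-y|$, and let both sources be i.i.d.\ with the same distribution, of infinite first absolute moment. Then $C(P)=C^*(P)=0$. But $C(\hat P_n)$ is at least the distance between the two sample means, which is unbounded w.p.1.

\section{Further Results}\label{s:further}

\subsection{Typical Permutations}

Let $k=2$, and let $G_n$ be the distribution on permutations that gives $\sigma$ a probability proportional to $\exp(-\sum_l Z[l,\sigma(l)])$. For i.i.d.\ samples, the coupling induced by $G_n$ is the discrete Schr\"odinger bridge studied by Harchaoui, Liu and Pal \cite{HLP}. The next theorem describes it for all ergodic arrays.

\vskip 1ex
\begin{thm}\label{t:gibbs}
Suppose $V(1)>-\infty$, and let $(F_1,F_2)$ attain the maximum in Theorem~\ref{t:dual} for $\eps=1$. Then $p^*:=e^{Y}$ is a coupling density. For every bounded random variable $\xi$ and every $\eta>0$, w.p.1,
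\[
\limsup_{n\to\infty}\frac1n\log G_n\Big\{\sigma:\Big|\frac1n\sum_l\xi[l,\sigma(l)]-E[\xi p^*]\Big|>\eta\Big\}<0 .
\]
\end{thm}
\vskip 1ex

In particular, every log-integrable $f$ with a finite scaling mean can be rescaled into a coupling density by log-integrable row and column factors.

\subsection{Confidence Bounds}

Even when $C^*(P)>C(P)$, the essential cost has a statistical meaning. It is the limit of one-sided inference in the sense of Donoho \cite{Donoho}. Suppose the sources are i.i.d.\ and $0\leq c\leq1$. Given $0<\alpha<1$, call a statistic $U_n$ of the first $n$ symbols {\bf valid} if $\Pr\{U_n\geq C(P)\}\geq1-\alpha$ for every $P$.

\vskip 1ex
\begin{thm}\label{t:conf}
Every valid $U_n$ satisfies $\Pr\{U_n\geq C^*(P)\}\geq1-\alpha$ for every $P$. The statistic
\[
U_n=C(\hat P_n)+\sqrt{k\log(1/\alpha)/(2n)}
\]
is valid, and it converges to $C^*(P)$ w.p.1.
\end{thm}

\section{Proofs}\label{s:proofs}

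We use two facts repeatedly. The first is Gibbs' inequality: for a bounded probability density $p$, an integrable $Y$ and $\eps>0$,
\begin{equation}\label{e:gibbs}
E[Yp]\leq\eps E[p\log p]+\eps\log E[e^{Y/\eps}] .
\end{equation}
The second is that the $\F_i$ are independent. Indeed, if $F_i$ is bounded and $\F_i$-measurable, then $F_i[j]$ depends only on $j_i$, so $S_n(\prod_iF_i)=\prod_iS_nF_i$. Letting $n\to\infty$ gives $E\prod_iF_i=\prod_iEF_i$.

\subsection{Proof of Theorem~\ref{t:dual}}

Write $V=V(\eps)$. For a bounded coupling density $p$ we have $E[Zp]=\sum_iEF_i-E[Yp]$. Hence every admissible tuple has $\sum_iEF_i\leq V$, by \eqref{e:gibbs} if $\eps>0$ and directly if $\eps=0$. It remains to find an admissible tuple with $\sum_iEF_i\geq V$ when $V$ is finite.

Put $\psi(p)=\eps(p\log p-p+1)$. For integers $K\geq2$, define
\[
H_K(y):=\max_{0\leq p\leq K}\{(p-1)y-\psi(p)\}.
\]
This function is convex and Lipschitz. The choices $p=1$, $p=0$ and $p=2$ show that
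\begin{equation}\label{e:H}
H_K(y)\geq\max\{0,\ |y|-\eps\}.
\end{equation}
As $K\to\infty$, $H_K$ increases to a function $H$. If $\eps>0$, then $H(y)=\eps(e^{y/\eps}-1)-y$. If $\eps=0$, then $H(y)=-y$ for $y\leq0$ and $H(y)=\infty$ for $y>0$.

For random variables $0\leq p\leq K$ and tuples $F=(F_i)$, let
\[
\Phi(p,F):=E[Zp+\psi(p)]+\sum_iE[F_i(1-p)]=EZ-E[(p-1)Y-\psi(p)] .
\]
The set of such $p$ is convex and weakly compact in $L^2$. On this set $\Phi(\cdot,F)$ is convex and, by dominated convergence, norm-continuous, so it is weakly lower semicontinuous. Also, $\Phi$ is affine in $F$. Under these conditions Fan's minimax theorem \cite{Fan} gives
\[
\min_p\sup_F\Phi(p,F)=\sup_F\min_p\Phi(p,F).
\]
The supremum on the left is infinite unless $p$ is a coupling density, so the left side is at least $V$. The minimum on the right can be taken pointwise, and it equals $EZ-EH_K(Y)$. Hence there is a tuple $F^K$, with corresponding variable $Y^K$, such that
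\begin{equation}\label{e:FK}
EH_K(Y^K)\leq EZ-V+1/K .
\end{equation}

By \eqref{e:H}, the $Y^K$ are bounded in $L^1$. Moving constants into $F_1^K$, we may assume that $EF_i^K=0$ for $i\geq2$. Independence then gives
\[
F_1^K=E[Y^K+Z\,|\,\F_1],\qquad F_i^K=E[Y^K+Z\,|\,\F_i]-EF_1^K\quad(i\geq2),
\]
so each sequence $(F_i^K)_K$ is bounded in $L^1$.

We pass to a limit by taking convex combinations, a device used for transport potentials in \cite{BS}. Koml\'os' theorem \cite{Komlos} states that an $L^1$-bounded sequence has a subsequence whose Ces\`aro means, and those of every further subsequence, converge w.p.1 to an integrable limit. Applying it $k$ times gives one subsequence along which the Ces\`aro means of $F_i^K$ converge to an integrable, $\F_i$-measurable $F_i$, for every $i$. Let $Y$ correspond to $(F_i)$.

Fix $K_0$. The function $H_{K_0}$ is convex, continuous and nonnegative, and $H_{K_0}\leq H_K$ for $K\geq K_0$. So \eqref{e:FK} and Fatou's lemma give $EH_{K_0}(Y)\leq EZ-V$. By monotone convergence,
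\[
EH(Y)\leq EZ-V .
\]
If $\eps=0$, this says that $Y\leq0$ w.p.1 and $\sum_iEF_i\geq V$. If $\eps>0$, it says that
\[
\sum_iEF_i-\eps\big(Ee^{Y/\eps}-1\big)\geq V .
\]
Since $\log x\leq x-1$, subtracting $\eps\log Ee^{Y/\eps}$ from $F_1$ gives the required tuple. The only property of the $\F_i$ used in this proof is their independence.

\subsection{Proof of Theorem~\ref{t:main}(i)}

\subsubsection{The Lower Bound}
We may assume $V(\eps)>-\infty$. Take an optimal tuple from Theorem~\ref{t:dual}. Since $F_i[j]$ depends only on $j_i$, every $q\in\Pn$ satisfies
\[
\av{Zq}=\sum_iS_nF_i-\av{Yq}.
\]
If $\eps=0$, then w.p.1 all the entries $Y[j]$ are nonpositive, so $V_n(0)\geq\sum_iS_nF_i$. If $\eps>0$, then \eqref{e:gibbs}, applied on $[n]^k$, gives
\[
V_n(\eps)\geq\sum_iS_nF_i-\eps\log S_n(e^{Y/\eps}).
\]
In both cases the ergodic theorem yields $\liminf_nV_n(\eps)\geq V(\eps)$. Finally, $V_n(\eps_n)\geq V_n(0)$ because $\av{q\log q}\geq0$ on $\Pn$.

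\subsubsection{Correcting the Marginals}
For a nonnegative array $q$, let $q_i$ be the array obtained by averaging $q$ over the slices on which $j_i$ is constant. Define the defect
\[
\Delta(q):=\sum_i\av{|q_i-1|}.
\]
The next lemma is a variant of the rounding procedure of Altschuler, Weed and Rigollet \cite{AWR}. Reserving a mass $\delta$ in every slice keeps the correction bounded, and this is what allows $Z$ to be merely integrable.

\vskip 1ex
\begin{lem}\label{l:round}
If $0\leq q\leq K$ and $0<\delta<1$, there is a $q'\in\Pn$ with
\[
q'\leq K+\delta^{1-k}\qquad\text{and}\qquad \av{|q'-(1-\delta)q-\delta|}\leq2k\,\Delta(q).
\]
\end{lem}
\vskip 1ex

\begin{IEEEproof}
Write $\Delta=\Delta(q)$, and put $\tilde q=q/\max\{1,q_1,\dots,q_k\}$. Then $\tilde q_i\leq1$ for all $i$. Moreover,
\[
\av{q-\tilde q}\leq\sum_i\Big\langle q\Big(1-\frac1{\max\{1,q_i\}}\Big)\Big\rangle=\sum_i\av{(q_i-1)_+}\leq\Delta .
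\]
Since $\av q=1+\av{(q_1-1)_+}-\av{(1-q_1)_+}$, it follows also that $1-\av{\tilde q}\leq\Delta$.

The arrays $r_i:=1-(1-\delta)\tilde q_i$ take values in $[\delta,1]$ and have a common average $\rho\in[\delta,\delta+\Delta]$. Define
\[
w:=\rho^{1-k}\prod_ir_i,\qquad q':=(1-\delta)\tilde q+w .
\]
Because $r_i$ depends only on $j_i$, we have $w_i=r_i$, and so $q'\in\Pn$. Also $w\leq\delta^{1-k}$, which gives the first bound.

Let $b=\rho^{1-k}\delta^k$. Then $w\geq b$ and $\delta\geq b$, and convexity in $\rho$ gives $b\geq\delta-(k-1)(\rho-\delta)$. Hence
\[
\av{|w-\delta|}\leq(\rho-b)+(\delta-b)\leq(2k-1)\Delta .
\]
Adding the bound $\av{q-\tilde q}\leq\Delta$ gives the second claim.
\end{IEEEproof}

\subsubsection{The Upper Bound}
Fix a coupling density $p\leq K$, and let $\Delta_n$ be the defect of the array $p[j]$ on $[n]^k$. We first show that $\Delta_n\to0$ w.p.1.

Let $M_m$ denote averaging over the shifts $T_2^{j_2}\cdots T_k^{j_k}$ with $j_2,\dots,j_k\in[m]$. By the mean ergodic theorem, $M_mp\to E[p\,|\,\F_1]=1$ in $L^1$. Comparing shifted cubes gives $|M_np-M_nM_mp|\leq kKm/n$. So the first term of $\Delta_n$ satisfies
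\[
\frac1n\sum_{l\in[n]}|M_np-1|\circ T_1^l\ \leq\ S_n|M_mp-1|+\frac{kKm}{n}.
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that this term tends to 0. The other terms are treated in the same way.

Now fix $\delta$, and put $p_\delta=(1-\delta)p+\delta$ and $K'=K+\delta^{1-k}$. Let $q'$ be the array that Lemma~\ref{l:round} associates with $p[j]$. Both $q'$ and $p_\delta[j]$ take values in $[0,K']$, and their average distance is at most $2k\Delta_n$. Hence, for every $L$,
\[
\big|\av{Zq'}-S_n(Zp_\delta)\big|\leq2kL\Delta_n+K'S_n\big(|Z|\ind\{|Z|>L\}\big).
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\av{Zq'}\to E[Zp_\delta]$. Since $x\log x$ is uniformly continuous on $[0,K']$, we also have $\av{q'\log q'}\to E[p_\delta\log p_\delta]$. Therefore, whenever $\eps_n\to\eps$,
\[
\limsup_{n\to\infty}V_n(\eps_n)\leq E[Zp_\delta]+\eps E[p_\delta\log p_\delta]\qquad\text{w.p.1}.
\]
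Let $\delta\downarrow0$ along a sequence, and then let $p$ run through a minimizing sequence for $V(\eps)$. Only countably many null sets are involved, so $\limsup_nV_n(\eps_n)\leq V(\eps)$ w.p.1.

\subsection{Proof of Theorem~\ref{t:main}(ii)}

\subsubsection{Bounding the Permanent from Below}
Sinkhorn's theorem \cite{Sinkhorn} states that a positive square matrix can be made doubly stochastic by scaling its rows and columns. So there are numbers $a_l,b_m$ such that the array $B_{lm}=e^{a_l+b_m-Z[l,m]}$ belongs to $\Pn$. The theorem of Egorychev and Falikman \cite{Egorychev,Falikman} states that a doubly stochastic matrix has permanent at least $n!/n^n$. Applied to $B/n$, it gives $\per B\geq n!$. Hence $\Pi_n\leq\bar a+\bar b$, where the bars denote averages. For every $q\in\Pn$,
\[
\av{Zq+q\log q}=\bar a+\bar b+\av{q\log(q/B)}\geq\bar a+\bar b .
\]
Thus $\Pi_n\leq V_n(1)$, and part (i) gives $\limsup_n\Pi_n\leq V(1)$. This settles the case $V(1)=-\infty$.

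\subsubsection{Bounding the Permanent from Above}
The following lemma adapts Radhakrishnan's entropy proof of Bregman's theorem \cite{Radhakrishnan}.

\vskip 1ex
\begin{lem}\label{l:per}
For every positive integrable random variable $h$, w.p.1,
\[
\limsup_{n\to\infty}\frac1n\log\Big(\frac1{n!}\per\big(h[l,m]\big)_{l,m\in[n]}\Big)\leq\log Eh .
\]
\end{lem}
\vskip 1ex

\begin{IEEEproof}
Fix the matrix, and write $h_{lm}$ for its entries and $\per h$ for its permanent. Let $\sigma$ be a random permutation with probabilities $\prod_lh_{l\sigma(l)}/\per h$. Below, $\mathbb{E}$ denotes expectation with the matrix held fixed.

Given an ordering of the rows, let $R_l(\sigma)$ be the sum of $h_{lm}$ over the columns $m$ that $\sigma$ does not assign to earlier rows. Choosing the columns one row at a time shows that $\prod_lh_{l\sigma(l)}/R_l(\sigma)$ is also a probability distribution on permutations. Since relative entropy is nonnegative,
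\[
\log\per h\leq\sum_l\mathbb{E}\log R_l(\sigma).
\]

Now order the rows by decreasing values of i.i.d.\ uniform labels, independent of $\sigma$. Given $\sigma$, and given that row $l$ has label $t$, each column other than $\sigma(l)$ is still available to row $l$ with probability $t$. So the conditional mean of $R_l$ is at most $h_{l\sigma(l)}+t\sum_mh_{lm}$. Jensen's inequality, applied first to this conditional mean and then to the average over $l$ and $\sigma$, gives
\[
\frac1n\log\per h\leq\int_0^1\log\Big(tn\av h+\mathbb{E}\,\frac1n\sum_lh_{l\sigma(l)}\Big)dt .
\]
For every $M>0$ and every $\sigma$ we have $\frac1n\sum_lh_{l\sigma(l)}\leq M+n\av{(h-M)_+}$. Using $n!\geq(n/e)^n$, we obtain
\[
\frac1n\log\frac{\per h}{n!}\leq1+\int_0^1\log\Big(t\,S_nh+S_n(h-M)_++\frac Mn\Big)dt .
\]
By the ergodic theorem, the right side tends to $1+\int_0^1\log(tEh+E(h-M)_+)\,dt$. As $M\to\infty$, this decreases to $\log Eh$.
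\end{IEEEproof}
\vskip 1ex

If $V(1)>-\infty$, take an optimal $1$-admissible pair. The factors $e^{F_1}$ and $e^{F_2}$ scale the rows and columns, so
\begin{equation}\label{e:scale}
\Pi_n=S_nF_1+S_nF_2-\frac1n\log\Big(\frac1{n!}\per\big(e^{Y[l,m]}\big)\Big).
\end{equation}
Since $Ee^Y\leq1$, Lemma~\ref{l:per} gives $\liminf_n\Pi_n\geq EF_1+EF_2=V(1)$, as required.

\subsection{Proof of Theorem~\ref{t:plug}}\label{p:plug}

We treat Example~\ref{ex:exch} at the same time. Work on the product of the sequence spaces of the sources and of an independent i.i.d.\ array $(U_j)$. Let $T_i$ shift the $i$th source and the $i$th index of $U$.

We claim that $\F_i=\sigma(X_i)$ up to null sets, and it suffices to consider $i=1$. Let $F$ be a product of bounded functions, one of each source and one of finitely many of the $U_j$. If the last factor is constant, then $M_nF\to E[F\,|\,X_1]$ in $L^2$, by the ergodicity of the other sources. If the last factor has mean zero, then distant shifts of $F$ are orthogonal, so $M_nF\to0=E[F\,|\,X_1]$. Such products span a dense subspace of $L^2$. Since $M_nF\to E[F\,|\,\F_1]$ for all $F\in L^2$, the claim follows. An event invariant under all the maps lies in $\F_1\cap\F_2$ and is therefore trivial.

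Let $\Xi=(X_{1,0},\dots,X_{k,0},U_0)$, and let $Z=g(\Xi)\geq0$. If $p$ is a bounded coupling density, then $E[p\,|\,\Xi]$ gives the same value of $E[Zp]$ and has conditional mean 1 given each $X_{i,0}$. Conversely, a nonnegative function of $\Xi$ with conditional mean 1 given each $X_{i,0}$ is a coupling density, by independence. So $V(0)$ can be computed on the range of $\Xi$, with the $\sigma$-algebras generated by the first $k$ coordinates.

On that space, Theorem~\ref{t:dual} shows that $V(0)$ equals the maximum in \eqref{e:ess} for $c=\essinf_ug(\cdot,u)$. This maximum is at most $C^*(P)$, because the constraint in \eqref{e:ess} can be integrated against any $\pi\ll P$. It is at least $C^*(P)$, because Theorem~\ref{t:dual}, applied to $c$ itself, identifies it with the infimum over couplings with bounded densities. This proves \eqref{e:ess} and shows that $V(0)=C^*(P)$.

Finally, take $g=c$. Couplings of the empirical distributions are exactly the images of the arrays $n^{-k}q$ with $q\in\Pn$. Hence $C(\hat P_n)=V_n(0)$, and Theorem~\ref{t:main} applies.

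\subsection{Proof of Theorem~\ref{t:reg}}

Suppose $c$ is $\mu$-regular. Take optimal functions $f_i$ in \eqref{e:ess}, and round them down to multiples of some $\gamma>0$. Split each set $\{dP_i/d\mu_i>0\}$ into the level sets of the rounded $f_i$. This gives countably many boxes. On each of them $\sum_if_i$ is a constant, and $c$ is $\mu$-a.e.\ at least that constant. By regularity, there are sets $A_i'$ with $P_i(A_i')=1$ such that $c\geq\sum_if_i$ everywhere on $\prod_iA_i'$. Every coupling $\pi$ is concentrated on this product, so $\int c\,d\pi\geq C^*(P)-k\gamma$. Since $\gamma$ is arbitrary, $C(P)=C^*(P)$.

Suppose instead that regularity fails for $B$ and $\beta$, and let $D=B\cap\{c<\beta\}$. Then $D$ cannot be covered by sets $\{x:x_i\in N_i\}$ with $\mu_i(N_i)=0$. Kellerer's theorem \cite{Kellerer} (see also \cite{BGMS}) states that a Borel set with no such cover has positive measure under some coupling of the $\mu_i$. Condition that coupling on $D$ to obtain a measure $\pi$, and let $P$ be the product of the marginals of $\pi$. Then $P\ll\mu$ and $P(B)=1$, so
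\begin{equation}\label{e:bad}
\pi(c<\beta)=1\qquad\text{and}\qquad P(c\geq\beta)=1 .
\end{equation}
The first statement gives $C(P)<\beta$. Each tuple $(X_{1,j_1},\dots,X_{k,j_k})$ has distribution $P$, so the second gives $C(\hat P_n)\geq\beta$ for all $n$, w.p.1.

\subsection{Proof of Theorem~\ref{t:cantor}}

Suppose $c$ has a Cantor diagonal. Put an atomless probability measure on $S$, let $\pi$ be its image under $(x_1,\dots,x_k)$, and let $\mu$ be the product of the marginals of $\pi$. Independent points of $S$ are distinct w.p.1, so $c\geq\beta$ $\mu$-a.e. If $c$ were $\mu$-regular, this inequality would also hold $\pi$-a.e., which is false.

Conversely, suppose $c$ is not $\mu$-regular for some $\mu$, and take $\pi$ and $P$ as in \eqref{e:bad}. Choose a Borel map $(x_1,\dots,x_k):[0,1]\to\{c<\beta\}$ that sends Lebesgue measure to $\pi$. The set
\[
N:=\{(s_1,\dots,s_k)\in[0,1]^k:c(x_1(s_1),\dots,x_k(s_k))<\beta\}
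\]
is Lebesgue-null, by \eqref{e:bad}. Mycielski's theorem \cite{Mycielski} states that, for any null set $N\subseteq[0,1]^k$, there is a nonempty perfect set $S$ such that no $k$-tuple of pairwise distinct points of $S$ lies in $N$. This set $S$ gives a Cantor diagonal.

\subsection{Proof of Theorem~\ref{t:gibbs}}

Let $W$ be bounded and $\F_i$-measurable, and let $\theta$ be real. Adding $\theta W-\log Ee^{Y+\theta W}$ to $F_i$ gives another admissible pair. Optimality therefore implies
\[
\theta EW\leq\log Ee^{Y+\theta W}.
\]
At $\theta=0$, this and admissibility give $Ee^Y=1$. Differentiating at $\theta=0$ then gives $EW=E[Wp^*]$. So $p^*$ is a coupling density.

Scaling rows and columns does not change $G_n$. Hence
\[
\sum_\sigma G_n(\sigma)\,e^{\theta\sum_l\xi[l,\sigma(l)]}=\frac{\per\big(e^{(Y+\theta\xi)[l,m]}\big)}{\per\big(e^{Y[l,m]}\big)} .
\]
By \eqref{e:scale} and Theorem~\ref{t:main}(ii), the denominator is $n!\,e^{o(n)}$. By Lemma~\ref{l:per}, the numerator is at most $n!\exp\{n\log E[p^*e^{\theta\xi}]+o(n)\}$. Since $\log E[p^*e^{\theta\xi}]=\theta E[\xi p^*]+O(\theta^2)$, Chernoff's bound with one small positive and one small negative $\theta$ completes the proof.

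\subsection{Proof of Theorem~\ref{t:conf}}

Let $U_n$ be valid. Draw $N$ symbols from each source, and resample $n$ symbols from each with replacement. Applying validity to $\hat P_N$ shows that the value of $U_n$ on the resampled data is at least $C(\hat P_N)$ with probability at least $1-\alpha$. The distribution of the resampled data is within total variation $kn^2/N$ of that of an i.i.d.\ sample from the sources. Also, $C(\hat P_N)\to C^*(P)$ by Theorem~\ref{t:plug}. Letting $N\to\infty$ gives $\Pr\{U_n\geq C^*(P)-\gamma\}\geq1-\alpha$ for every $\gamma>0$, and the first claim follows.

For the second, take optimal functions $f_i$ in \eqref{e:ess}. Then w.p.1 $C(\hat P_n)\geq\sum_i\frac1n\sum_{l<n}f_i(X_{i,l})$, so $EC(\hat P_n)\geq C^*(P)\geq C(P)$. Changing one of the $kn$ symbols changes $C(\hat P_n)$ by at most $1/n$. The bounded differences inequality \cite{McDiarmid} therefore gives
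\[
\Pr\{C(\hat P_n)\leq C(P)-t\}\leq e^{-2nt^2/k}\qquad(t>0),
\]
which proves validity. Convergence follows from Theorem~\ref{t:plug}.

\end{document}
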